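\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nr}{\mathrm{nr}}
\numberwithin{equation}{section}

\begin{document}
\title[Norm one elements and equilateral polygons]{Sums of norm one elements and equilateral polygons in planar lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

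\begin{abstract}
Let $K$ be a quadratic field and let $n\geq 17$. We prove that an element of $K$ is a sum of $n$ elements of norm one if and only if it is such a sum everywhere locally. This completes the classification of the planar lattices that contain an equilateral $n$-gon for odd $n$, which was known for $n<29$. Up to similarity, they are the lattices in $\Q(\sqrt{-m})$, where $m\equiv 3\pmod 4$ is squarefree and has no prime factor exceeding $n$. It also determines the distance between two points of the unit distance graph on $\Q^2$ that are more than $16$ apart in the plane. The proof controls the Selmer groups of three elliptic curves simultaneously, and uses linear equations in primes and the recent $2$-converse theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
An \emph{equilateral $n$-gon} in a lattice $\Lambda\subset\mathbb C$ is a closed polygon, possibly self-intersecting, whose $n$ sides have the same positive length and whose vertices lie in $\Lambda$. Ball \cite{Ball} showed that in the square lattice such polygons exist for all even $n\geq4$ and for no odd $n$. For other lattices the odd case is an arithmetic problem. Maehara \cite{Mae} proved that $\Lambda$ contains an equilateral polygon with some odd number of sides exactly when it is similar to a lattice in $\Q(\sqrt{-m})$ with $m\equiv3\pmod 4$ squarefree.

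One then wants to know which odd numbers occur. Iino and Sakiyama \cite{IS} showed that $n$ must be at least the largest prime factor of $m$. They proved that this condition suffices for $n<29$, even for convex polygons. For each $n$ there are finitely many $m$ to consider, but their number grows rapidly, and the general case was left open.

After scaling, the sides of such a polygon are elements of norm one in $K=\Q(\sqrt{-m})$. The problem is therefore the case $\alpha=0$ of the Waring type equation
\begin{equation}\label{waring}
u_1+\dots+u_n=\alpha,\qquad N(u_1)=\dots=N(u_n)=1 .
\end{equation}
For $K=\Q(i)$,ths same equation describes walks in the unit distance graph on $\Q^2$, which Woodall \cite{Woo} showed to be bipartite. Related Waring problems for rational functions were raised by Larsen and Nguyen \cite{LN}.

Unlike the classical Waring equations, \eqref{waring} does not become a Fano variety when $n$ is large. For $\alpha\ne0$ it is a twisted form of the Calabi--Yau hypersurface $(\sum x_j)(\sum x_j^{-1})=N(\alpha)$, cf.\ \cite{HV}. Its rational points are expected to be sparse for every $n$.

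\subsection{Main results}
Let $K=\Q(\sqrt d)$, where $d\neq1$ is squarefree. If $p$ ramifies in $K$, let $\fp$ be the prime above it. Set $\fc_p:=\fp$, except that $\fc_2:=\fp^2$ when $d$ is even. Write
\[J_n:=\{-n,-n+2,\dots,n-2,n\}.\]

\begin{theorem}\label{main}
Let $n\geq17$. An element $\alpha\in K$ is a sum of $n$ elements of $K$ of norm one if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $\alpha$ is integral at every inert or ramified prime;
\item[(ii)] for every ramified prime $p$, $\alpha$ is congruent modulo $\fc_p$ to an element of $J_n$;
\item[(iii)] if $d<0$, then $|\alpha|\leq n$.
\end{enumerate}
The summands can be taken to be distinct, unless $d<0$ and $|\alpha|=n$.
\end{theorem}

Local solubility forces (i)--(iii). Thus \eqref{waring} satisfies the Hasse principle for $n\geq17$, whatever the field. We do not claim that $17$ is optimal. The case $\alpha=0$ settles the polygon problem.

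\begin{theorem}\label{polygons}
Let $n\geq3$ be odd and let $\Lambda\subset\mathbb C$ be a lattice. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda$ contains an equilateral $n$-gon;
\item[(b)] $\Lambda$ contains a convex equilateral $n$-gon;
\item[(c)] $\Lambda$ is similar to a lattice in $\Q(\sqrt{-m})$, where $m\equiv3\pmod4$ is squarefree and every prime factor of $m$ is at most $n$.
\end{enumerate}
\end{theorem}

For $n\leq15$ we take the implication (c)$\Rightarrow$(b) from \cite{IS}. The case $K=\Q(i)$ of Theorem \ref{main} reads as follows.

\begin{corollary}\label{graph}
In the unit distance graph on $\Q^2$, a point $(x,y)$ lies in the component of the origin if and only if every prime in the denominators of $x$ and $y$ is $1$ modulo $4$. For such a point and $n\geq17$, there is a walk of length $n$ from the origin to $(x,y)$ if and only if $n^2\geq x^2+y^2$ and $n\equiv x+y\pmod 2$.
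\end{corollary}

In particular, two points of one component at Euclidean distance at most $17$ are joined by at most $18$ edges, however large their denominators are.

\subsection{Methodology}
We seek a solution of the shape
\[\alpha=u_1+\dots+u_{n-12}+t_1w_1+t_2w_2+t_3w_3,\]
where the $u_j$ and $w_i$ have norm one and each $t_i\in\Q$ is a sum of two traces of norm one elements. The condition on $t_i$ says that the class of $d$ in a $2$-isogeny Selmer group comes from a rational point. Once the $u_j$ and $w_i$ are fixed, $(t_1,t_2,t_3)$ moves on a line. We find a point of this line at which all three Selmer groups are as small as possible.

The strategy is the descent method for pencils of Swinnerton-Dyer \cite{SD}, developed in \cite{CSS}. The use of the Green--Tao--Ziegler theorem in place of Schinzel's hypothesis follows Harpaz--Skorobogatov--Wittenberg \cite{HSW} and Koymans--Pagano \cite{KP}. We modify Selmer groups one prime at a time, as in Mazur--Rubin \cite{MR}.

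To pass from Selmer classes to points, we use the $2$-converse theorem of OpenAI \cite{OA}, stated as Theorem \ref{converse}. It plays a similar role in \cite{OA2} and in work of Colliot-Th\'el\`ene and Skorobogatov \cite{CS}. It is at present a preprint, and is the only unpublished input to Theorem \ref{main}.

\subsection{Organization}
Section \ref{s2} solves \eqref{waring} at the ramified primes. Section \ref{s3} relates sums of two traces to a family of elliptic curves and gives a Selmer criterion for their existence. In Section \ref{s4} we meet this criterion for several curves at once and deduce the main results.

\section{Sums of norm one elements over local fields}\label{s2}

For a field $F\supset\Q$, set $T(F):=\{u\in K\otimes F: N(u)=1\}$. This is the set of $F$-points of the conic $x^2-dy^2=1$, which satisfies weak approximation. Write $\cO_p:=\cO_K\otimes\Z_p$. If $p$ does not split in $K$, then $T(\Q_p)\subset\cO_p^\times$.

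In this section $p$ is ramified, so that $\cO_p=\Z_p[\sqrt d]$. Let $\Sigma_k$ be the set of sums of $k$ elements of $T(\Q_p)$. Note that $J_k\subset\Sigma_k$. If $\beta\neq0$ and $1-4/N(\beta)=dz^2$ with $z\in\Q_p$, then the two elements $\beta(1\pm z\sqrt d)/2$ have norm one. Hence
\begin{equation}\label{two}
1-4/N(\beta)\in d\,\Q_p^{\times2}\quad\Longrightarrow\quad\beta\in\Sigma_2 .
\end{equation}

\begin{proposition}\label{local}
We have $\Sigma_k\subset J_k+\fc_p$ for all $k$, with equality when $k\geq5$.
\end{proposition}
\begin{proof}
Let $x^2-dy^2=1$ with $x,y\in\Z_p$. If $p$ is odd, then $x\equiv\pm1\pmod p$. If $p=2$, every unit is $1$ modulo $\fp$. If moreover $d$ is even, then $x$ is odd and $8\mid dy^2$, so $y$ is even. Thus $T(\Q_p)\subset\pm1+\fc_p$, which gives the inclusion. For the equality we distinguish two cases.

\emph{Case 1: $p$ is odd, or $p=2$ and $d\equiv3\pmod4$.} We first show that every $\beta\in\fp\setminus\fp^2$ satisfies \eqref{two}. For odd $p$, we have $N(\beta)\in-d\,\Q_p^{\times2}$ and $N(\beta)-4\in-\Q_p^{\times2}$, as required. For $p=2$, we have $\beta=a+b\sqrt d$ with $a,b$ odd. Then $N(\beta)=2e\equiv1-d\pmod8$ with $e$ odd, and
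\[1-2/e\equiv1-2e\equiv d\pmod 8.\]

Write one such $\beta$ as $u+u'$ with $u,u'\in T(\Q_p)$. Then $w:=-u'/u$ is $1$ modulo $\fp$ but not modulo $\fp^2$. Given $\gamma\in1+\fp$, one of $\gamma-1$ and $\gamma-w$ lies in $\fp\setminus\fp^2$. Hence $\pm1+\fp\subset\Sigma_3$, and so $J_{k-2}+\fp\subset\Sigma_k$. This proves the equality for $p=2$ and $p=3$.

For $p\geq5$ the classes $\pm k+\fp$ remain, and it suffices to show that $4+\fp\subset\Sigma_4$. If $\beta=2+da+b\sqrt d$ with $a,b\in\Z_p$, then
\[N(\beta)\equiv4+d(4a-b^2)\pmod{p^2}.\]
So \eqref{two} applies whenever $4a-b^2$ is a nonzero square modulo $p$. Now let $\gamma=4+dA+B\sqrt d$. The polynomial $b^2+(B-b)^2$ takes $(p+1)/2$ values modulo $p$, and there are $(p-1)/2$ nonzero squares. Since $\frac{p+1}2+(p-1)-2\geq p$, the Cauchy--Davenport theorem gives $b\in\Z_p$ and $s,s'\in\Z_p^\times$ with
\[4A\equiv b^2+(B-b)^2+s^2+s'^2\pmod p.\]
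Take $a:=(b^2+s^2)/4$. Then both $\beta$ and $\gamma-\beta$ lie in $\Sigma_2$.

\emph{Case 2: $p=2$ and $d=2d'$.} Define the \emph{type} of $x+2y\sqrt d$, for $x,y\in\Z_2$, to be $(x\bmod8,\ y\bmod2)$. If $\beta$ has type $(4,1)$, then $N(\beta)=8e$ with $e\equiv2-d'\pmod8$. We have $1-4/N(\beta)=(2e-1)/(2e)$ and
\[e(2e-1)\equiv2-e\equiv d'\pmod 8.\]
Hence $\beta\in\Sigma_2$.

The elements $\pm1$ and $\pm\sqrt{1+4d}+2\sqrt d$ of $T(\Q_2)$ have types $(\pm1,0)$ and $(\pm3,1)$. Sums of three of them realize all eight types with odd first entry. Therefore $1+\fc_2\subset\Sigma_5$. Adding copies of $1$ gives the result for all $k\geq5$.
\end{proof}

\section{Selmer groups and sums of two traces}\label{s3}

\subsection{A family of elliptic curves}
For $t\in F\setminus\{0,\pm4\}$, consider the elliptic curves
\[E_t:\ y^2=x(x-t^2)(x-t^2+16),\qquad E'_t:\ y^2=x\bigl(x^2+(t^2-8)x+16\bigr).\]
There are dual $2$-isogenies $\phi:E_t'\to E_t$ and $\hat\phi:E_t\to E'_t$, each with kernel generated by $(0,0)$. The descent homomorphism $\delta:E_t(F)\to F^\times/F^{\times2}$ sends $(x,y)$ to $x$ if $x\neq0$, and $(0,0)$ to $t^2-16$. Its kernel is $\phi E'_t(F)$, see \cite[X.4.9]{Sil}. The map $\delta'$ on $E'_t(F)$ is defined in the same way, with $\delta'(0,0)=1$.

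\begin{lemma}\label{traces}
Suppose that $d$ is not a square in $F$.
\begin{enumerate}
\item[(i)] If $t=\Tr u+\Tr u'$ with $u,u'\in T(F)\setminus\{\pm1\}$, then $d\in\delta(E_t(F))$.
\item[(ii)] If $d\in\delta(E_t(F))$ and $E_t(F)$ has a point of infinite order, then $t=\Tr u+\Tr u'$ for infinitely many pairs $u,u'\in T(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements of $T(F)\setminus\{\pm1\}$ are $(1+r\sqrt d)/(1-r\sqrt d)$ with $r\in F^\times$. The trace of this element is $2(1+X)/(1-X)$, where $X=dr^2\neq1$. So the equation $t=\Tr u+\Tr u'$ becomes
\[X'\bigl((t+4)X-t\bigr)=tX-(t-4),\qquad X,X'\in dF^{\times2}.\]
The two linear polynomials in $X$ have no common zero. Hence a given $X\in dF^{\times2}$ extends to a solution if and only if
\[X\bigl((t+4)X-t\bigr)\bigl(tX-(t-4)\bigr)=\frac{x(x-t^2)(x-t^2+16)}{t^2(t+4)^2},\qquad x:=t(t+4)X,\]
is a nonzero square. The possible values of $X$ thus correspond to the $x$-coordinates of points $P\in E_t(F)$ with $2P\neq0$ and $\delta(P)=t(t+4)d$.

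The point $(t(t+4),4t(t+4))$ shows that $t(t+4)$ is in the image of $\delta$. This gives (i). It also gives (ii), since under that hypothesis the nonempty fibres of $\delta$ are infinite.
\end{proof}

\subsection{Local conditions}
Set $H_v:=\Q_v^\times/\Q_v^{\times2}$, with the Hilbert pairing $(\cdot,\cdot)_v$. For odd $p$, the subgroup $H_p^{\nr}$ of unit classes is its own orthogonal complement. Let $W_v(t):=\delta(E_t(\Q_v))$. By Tate local duality, $W_v(t)^\perp=\delta'(E'_t(\Q_v))$.

\begin{lemma}\label{images}
The group $W_v(t)$ is a locally constant function of $t\in\Q_v\setminus\{0,\pm4\}$. For an odd prime $p$, the following hold.
\begin{enumerate}
\item[(i)] If $t\in\Z_p$, then $W_p(t)\supset H_p^{\nr}$, with equality if $t(t^2-16)$ is a unit.
\item[(ii)] If $v_p(t)>0$ or $v_p(t^2-16)=1$, then $W_p(t)=H_p$.
\item[(iii)] If $v_p(t)<0$, then $W_p(t)=1$.
\end{enumerate}
\end{lemma}
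\begin{proof}
The fibres of $\delta$ and $\delta'$ are open, so every class in either image comes from a point with $y\neq0$. Its $x$-coordinate also gives a point for all nearby $t$. Thus both images can only grow under a small change of $t$. Being orthogonal complements, they are locally constant.

Let $t\in\Z_p$, and write the equation of $E'_t$ as $y^2=xf(x)$, where
\[f(x)=(x-4)^2+t^2x=(x+4)^2+(t^2-16)x .\]
Consider a point with $x\neq0$. If $x$ is not a unit, then $f(x)$ is a nonzero square, so $x$ is a square. Hence $W_p(t)^\perp\subset H_p^{\nr}$. If $t(t^2-16)$ is a unit, every nonzero $x$-coordinate on $E_t$ has even valuation. This proves (i).

For (ii), we show that a unit $x$-coordinate on $E'_t$ is also a square. If $v_p(t)>0$, then either $x\equiv4\pmod p$ or $f(x)$ is a nonzero square. If $v_p(t^2-16)=1$, then $x\equiv-4\pmod p$ would give $v_p(y^2)=1$, so again $f(x)$ is a nonzero square.

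For (iii), write the $x$-coordinate of a point of $E_t$ as $t^2\xi$. If $v_p(\xi-1)>0$, it is a square. Otherwise $(\xi-1)(\xi-1+16/t^2)$ is a nonzero square, and the point again has trivial image.
\end{proof}

\begin{definition}
Let $\cA_v$ be the set of $t\in\Q_v\setminus\{0,\pm4\}$ such that $d\in W_v(t)$.
\end{definition}

The set $\cA_v$ is open and stable under $t\mapsto-t$.

\begin{lemma}\label{admissible}
Apart from $0$ and $\pm4$, the set $\cA_v$ contains all of $\Q_v$ if $d$ is a square in $\Q_v$, all of $\Z_p$ if $v=p$ is inert, and all of $(-4,4)$ if $v=\infty$ and $d<0$. If $p$ is ramified, $\cA_p$ contains elements arbitrarily close to $4$.
\end{lemma}
\begin{proof}
The first case is clear, and the case of an odd inert prime is Lemma \ref{images}(i). In the other cases we apply Lemma \ref{traces}(i).

If $2$ is inert, every odd $x\in\Z_2$ is the trace of an element of $T(\Q_2)\setminus\{\pm1\}$, because $x^2-4\equiv5\equiv d\pmod8$. Elements close to $1$ have even trace. So every $t\in\Z_2$ is a sum of two such traces. At infinity, take $u=u'$ of trace $t/2$. At a ramified prime, take $u=u'\neq1$ close to $1$.
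\end{proof}

\subsection{A Selmer criterion}
A \emph{Selmer structure} $\cW$ is a family of subgroups $W_v\subset H_v$ with $W_p=H_p^{\nr}$ for almost all $p$. Let $\Sel(\cW)$ be the group of classes in $\Q^\times/\Q^{\times2}$ that lie in every $W_v$, and set $\cW^\perp:=(W_v^\perp)_v$. Wiles' formula \cite[Theorem 8.7.9]{NSW} for the module $\mu_2$ states that
\begin{equation}\label{wiles}
\dim\Sel(\cW)-\dim\Sel(\cW^\perp)=\sum_v(\dim W_v-1),
\end{equation}
where dimensions are over $\F_2$.

\begin{lemma}\label{stability}
Let $p$ be an odd prime with $W_p=H_p^{\nr}$.
\begin{enumerate}
\item[(i)] Suppose that $\Sel(\cW)$ contains a nonresidue modulo $p$. Replacing $W_p$ by $1$ cuts $\Sel(\cW)$ down to its subgroup of residues, and leaves $\Sel(\cW^\perp)$ unchanged.
\item[(ii)] Suppose that $\Sel(\cW^\perp)$ contains a nonresidue modulo $p$. Replacing $W_p$ by $H_p$ cuts $\Sel(\cW^\perp)$ down to its subgroup of residues, and leaves $\Sel(\cW)$ unchanged.
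\end{enumerate}
\end{lemma}
\begin{proof}
In (i), both $\dim\Sel(\cW)$ and the right side of \eqref{wiles} drop by one. So the dual group, which can only grow, keeps its dimension. Part (ii) is part (i) for $\cW^\perp$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{OA}}]\label{converse}
Let $E/\Q$ be an elliptic curve with $E(\Q)[2]\neq0$. If $\Sel_{2^\infty}(E/\Q)$ has $\Z_2$-corank at most one, then the Tate--Shafarevich group $\Sha(E)$ is finite.
\end{theorem}

For $t\in\Q\setminus\{0,\pm4\}$, set $\cW(t):=(W_v(t))_v$. Then $\Sel(\cW(t))$ and $\Sel(\cW(t)^\perp)$ are the Selmer groups of $\phi$ and $\hat\phi$.

\begin{proposition}\label{criterion}
Suppose that $\Sel(\cW(t))$ has dimension $3$ and contains $d$, and that $\Sel(\cW(t)^\perp)$ is trivial. Then $t=\Tr u+\Tr u'$ for infinitely many pairs $u,u'\in T(\Q)$.
\end{proposition}
\begin{proof}
Let $r$ be the common rank of $E_t$ and $E'_t$. The second hypothesis gives $E'_t(\Q)=\hat\phi E_t(\Q)$ and $\Sha(E_t)[\hat\phi]=0$. Hence $\delta(E_t(\Q))\simeq E_t(\Q)/2E_t(\Q)$, which has dimension $r+2$. It also follows that
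\[\Sha(E'_t)[2]=\Sha(E'_t)[\phi]\simeq\Sel(\cW(t))/\delta(E_t(\Q)),\]
and this group has dimension $1-r$.

So the $2^\infty$-Selmer corank of $E'_t$ is at most one, and $\Sha(E'_t)$ is finite by Theorem \ref{converse}. The Cassels pairing on it is then alternating and nondegenerate \cite[X.4.14]{Sil}, so $1-r$ is even. Therefore $r=1$ and $d\in\delta(E_t(\Q))$. Now apply Lemma \ref{traces}(ii).
\end{proof}

\section{Simultaneous control of Selmer groups and the Hasse principle}\label{s4}

\subsection{Prime values of linear forms}
We use the following case of the theorem of Green, Tao and Ziegler \cite{GT1,GT2,GTZ}. Let $\psi_0,\dots,\psi_h:\Z^2\to\Z$ be affine-linear. Suppose that their linear parts are pairwise non-proportional and are positive on a nonempty open convex cone $\Omega$. Suppose also that no prime divides every value of $\prod\psi_j$. Then the $\psi_j$ are simultaneously prime at $\gg B^2/(\log B)^{h+1}$ integer points of $\Omega\cap[-B,B]^2$, for large $B$.

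\begin{lemma}\label{primes}
Let $S$ be a finite set of places containing $\infty$ and all primes up to $h$. Let $\theta_1,\dots,\theta_h$ be distinct $S$-integers, and consider the forms $V$ and $U-\theta_jV$. For $v\in S$, let $(U_v,V_v)\in\Q_v^2$ be a point where none of them vanishes. Then there are $S$-integers $U,V$ such that:
\begin{enumerate}
\item[(i)] $(U,V)$ is arbitrarily close to $(U_p,V_p)$ for every prime $p\in S$, and spans a real ray arbitrarily close to that of $(U_\infty,V_\infty)$;
\item[(ii)] up to $S$-units, the values of the $h+1$ forms are distinct primes outside $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue as in \cite{HSW}. After scaling by a positive $S$-unit, we may assume that all $(U_p,V_p)$ are integral. Choose $(U_0,V_0)\in\Z^2$ close to them. Put $(U,V)=(U_0,V_0)+M(x,y)$, where $M$ is a high power of the product of the primes in $S$.

Each form $L$ then equals $\epsilon_L\psi_L(x,y)$. Here $\epsilon_L$ is an $S$-unit with the sign of $L(U_\infty,V_\infty)$, and $\psi_L$ has integer coefficients and values prime to $S$. For $p\notin S$, no form vanishes modulo $p$ when $V\equiv1$ and $U$ avoids the $\theta_j$, which is possible as $p>h$. Apply the theorem to a narrow cone around $(U_\infty,V_\infty)$, and discard the $O(B)$ points at which two of the $\psi_L$ agree. Any sufficiently large remaining point will do.
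\end{proof}

\subsection{An application of Wiles' formula}

\begin{proposition}\label{line}
Let $t_i(s)=a_is+b_i$, for $i=1,2,3$, be nonconstant polynomials over $\Q$. For $e\in\{0,\pm4\}$ define $\theta_{ie}$ by $t_i(\theta_{ie})=e$, and assume that these nine numbers are distinct. Assume that for every place $v$ there is $s_v\in\Q_v$ with $t_i(s_v)\in\cA_v$ for all $i$. Then there is $s\in\Q$ such that each $t_i(s)$ satisfies the hypotheses of Proposition \ref{criterion}.
\end{proposition}
\begin{proof}
Let $S$ be a finite set of places containing $\infty$, the primes up to $9$ and the primes dividing $d$. Take it so large that the $b_i$ are $S$-integers, and the $a_i$ and the differences of the $\theta_{ie}$ are $S$-units.

Let $\cW_i$ be the Selmer structure given by $W_v(t_i(s_v))$ for $v\in S$, and by $H_p^{\nr}$ for $p\notin S$. Set
\[X_i:=\Sel(\cW_i),\qquad Y_i:=\Sel(\cW_i^\perp).\]
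Then $d\in X_i$. We enlarge $S$ by one prime $p$ at a time, redefining $s_p$ in one of two ways. The effect of each is given by Lemma \ref{images}.
\begin{enumerate}
\item[(A)] Take $p$ split in $K$, and $s_p:=1/p$. The condition at $p$ becomes $1$ in all three structures.
\item[(B$_i$)] Take any $p\notin S$, and $s_p:=\theta_{i0}+p$. The condition at $p$ becomes $H_p$ in $\cW_i$. The other two structures do not change.
\end{enumerate}
Both moves keep $d$ in every $X_i$.

\emph{Step 1.} If some $X_i$ contains $x\notin\langle d\rangle$, make move (A) at a prime with $(\frac dp)=1$ and $(\frac xp)=-1$. This shrinks $X_i$ and enlarges no $X_j$. After finitely many moves, $X_i=\langle d\rangle$ for all $i$.

Next, if some $Y_i$ contains $y\neq1$, make move (B$_i$) at a prime with $(\frac yp)=-1$. By Lemma \ref{stability}(ii), this shrinks $Y_i$ and changes none of the other five groups. We arrive at a set $S_0$ for which $X_i=\langle d\rangle$ and $Y_i=1$ for all $i$.

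\emph{Step 2.} Choose new primes $r_0,r_1,r_2,r_3$ in turn, so that all $S_0$-units and all earlier $r_k$ are squares modulo $r_j$. Set $S:=S_0\cup\{r_0,\dots,r_3\}$. By quadratic reciprocity, $r_j$ is a square in $\Q_v$ for every $v\in S\setminus\{r_j\}$. Make move (A) at $r_0$, and move (B$_i$) at $r_i$ for $i=1,2,3$.

An $S$-unit has the form $x\prod r_j^{e_j}$, with $x$ an $S_0$-unit. Its class at a place of $S_0$ is that of $x$, and its class at $r_j$ is that of $r_j^{e_j}$. It follows that now
\[X_i=\langle d,r_i\rangle,\qquad Y_i=\langle r_0\rangle .\]

\emph{Step 3.} Let $c_j$ be an integer which is a nonresidue modulo $r_j$. Define
\[(U_v,V_v):=\begin{cases}(s_v,1)&\text{if }v\in S_0,\\ (c_0,c_0r_0)&\text{if }v=r_0,\\ (c_is_v,c_i)&\text{if }v=r_i,\ i=1,2,3.\end{cases}\]
In every case $U_v/V_v=s_v$. Apply Lemma \ref{primes} to the forms $V$ and $L_{ie}:=U-\theta_{ie}V$. Let $q$ and $q_{ie}$ be the resulting primes, and set $s:=U/V$. Then
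\[t_i(s)-e=a_iL_{ie}/V .\]
If the approximations are close enough, Lemma \ref{images} shows that $\cW(t_i(s))$ differs from $\cW_i$ at exactly four primes. Its condition is $1$ at $q$, and is the full local group at $q_{i0}$, $q_{i,4}$ and $q_{i,-4}$.

Let $x$ be an $S$-unit, and let $L$ be one of the ten forms, with prime $q_L$. Hilbert reciprocity gives
\[\Bigl(\frac{x}{q_L}\Bigr)=\prod_{v\in S}\bigl(x,L(U_v,V_v)\bigr)_v .\]
For $x=d$ and $L=V$ every factor is trivial, since $V_v=1$ on $S_0$ and $d$ is a square at each $r_j$. For $x=r_j$ only the factor at $r_j$ can be nontrivial. We find that
\[\Bigl(\frac dq\Bigr)=1,\qquad\Bigl(\frac{r_i}q\Bigr)=-1,\qquad\Bigl(\frac{r_0}{q_{i0}}\Bigr)=-1\qquad(i=1,2,3).\]

\emph{Step 4.} Fix $i$ and make the four changes to $\cW_i$ in order. By Lemma \ref{stability}(i), the change at $q$ gives $X_i=\langle d\rangle$ and $Y_i=\langle r_0\rangle$. By Lemma \ref{stability}(ii), the change at $q_{i0}$ gives $X_i=\langle d\rangle$ and $Y_i=1$. The last two changes relax the conditions on $X_i$. They keep $Y_i$ trivial, so by \eqref{wiles} they raise $\dim X_i$ to $3$. The class $d$ remains in $X_i$, as required.
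\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Section \ref{s2} and the triangle inequality. Assume that they hold. If $d<0$ and $|\alpha|=n$, take $n$ copies of $\alpha/n$. So we may assume that $|\alpha|<n$ when $d<0$. Set $k:=n-12\geq5$. Let $R$ consist of the ramified primes, together with $\infty$ if $d<0$.

We first choose $w_1,w_2,w_3\in T(\Q)$, pairwise linearly independent over $\Q$, which span $\cO_p$ over $\Z_p$ for every inert $p$. Any independent $w_1,w_2$ span $\cO_p$ for all but finitely many inert $p$. At an exceptional $p$, the group $T(\Q_p)$ surjects onto the $p+1$ elements of norm one in $\F_{p^2}$, and at most two of these lie in $\F_pw_1$. Weak approximation therefore provides $w_3$. If $d<0$ and $\alpha\neq0$, we also take all the $w_i$ very close to $\alpha/|\alpha|$.

We claim that for each $v\in R$ there are $t_{i,v}\in\cA_v$ and $u_{j,v}\in T(\Q_v)$ such that
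\begin{equation}\label{shape}
\alpha=\sum_{j=1}^ku_{j,v}+\sum_{i=1}^3t_{i,v}w_i .
\end{equation}
Let $v=p$ be ramified, with $\alpha\equiv a\pmod{\fc_p}$ and $a\in J_n$. As $k\geq5$, there is $c\in\{\pm4,\pm12\}$ with $a-c\in J_k$. We have $w_i\equiv\pm1\pmod{\fc_p}$. By Lemma \ref{admissible}, we can choose $t_{i,p}$ close to $\pm4$, with signs such that $\sum t_{i,p}w_i\equiv c\pmod{\fc_p}$. Proposition \ref{local} then gives \eqref{shape}.

At infinity take $t_{i,\infty}=4|\alpha|/n$ if $\alpha\neq0$, and $t_{i,\infty}=1$ if $\alpha=0$. Then $|\alpha-\sum t_{i,\infty}w_i|<k$. Every complex number of modulus at most $k$ is a sum of $k$ unit vectors, so the claim follows.

By weak approximation, choose distinct $u_1,\dots,u_k\in T(\Q)$ close to the $u_{j,v}$ for all $v\in R$. Set $\beta:=\alpha-\sum u_j$. There are infinitely many choices of $u_k$, and a conic meets a line in at most two points. So we may assume that $\beta$ lies on none of the lines
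\[ew_i+e'w_j+\Q w_l,\qquad e,e'\in\{0,\pm4\},\quad\{i,j,l\}=\{1,2,3\}.\]
The solutions of $\sum t_iw_i=\beta$ form an affine line $(t_1(s),t_2(s),t_3(s))$. Each $t_i$ is nonconstant, because the $w_i$ are pairwise independent. The nine numbers $\theta_{ie}$ are distinct, by the choice of $\beta$.

This line meets $\cA_v^3$ for every $v$. For $v\in R$, keep $t_{3,v}$ in \eqref{shape} and solve for $t_1,t_2$. They are close to $t_{1,v},t_{2,v}$, and $\cA_v$ is open. If $p$ is inert, then $\beta\in\cO_p$ and the $w_i$ span $\cO_p$. So the line has infinitely many points in $\Z_p^3$, and all but finitely many lie in $\cA_p^3$ by Lemma \ref{admissible}. At the remaining places $d$ is a square, and the same lemma applies.

Propositions \ref{line} and \ref{criterion} now give $s\in\Q$ such that, for each $i$,
\[t_i(s)w_i=uw_i+\bar uw_i+u'w_i+\overline{u'}w_i\]
for infinitely many pairs $u,u'\in T(\Q)$. Thus $\alpha$ is a sum of $k+12=n$ elements of norm one. Each member of such a pair determines the other up to conjugation. Hence only finitely many pairs repeat a term or contain a previously chosen summand, and we can make all the summands distinct.
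\end{proof}

\begin{proof}[Proof of Theorem \ref{polygons}]
Clearly (b) implies (a). The implication (a)$\Rightarrow$(c) is known from \cite{Mae,IS}, and we recall a proof. Let $z_1,\dots,z_n$ be the side vectors. If they were parallel to at most two lines, then $\sum z_j=0$ would force $n$ to be even. So, after renumbering and scaling, $z_1=1$ and $z_1,z_2,z_3$ are pairwise non-parallel.

Write $z_3=a+bz_2$ with $a,b\in\Q^\times$. From $|z_2|=|z_3|=1$ we get $\operatorname{Re}z_2\in\Q$. Hence $\Q(z_2)$ is an imaginary quadratic field $\Q(\sqrt{-m})$, and it contains $\Lambda$. By Proposition \ref{local}, every ramified prime divides an element of $J_n$. It is therefore odd and at most $n$, which is (c).

Assume (c). For $n\leq15$, (b) is proved in \cite{IS}. For $n\geq17$, every ramified prime belongs to $J_n$, so Theorem \ref{main} applies to $\alpha=0$. It gives $n$ distinct unit vectors in $\Q(\sqrt{-m})$ with sum zero. Ordered by argument, they are the sides of a strictly convex polygon. A positive integer multiple of this polygon has its vertices in the lattice.
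\end{proof}

\begin{proof}[Proof of Corollary \ref{graph}]
Apply Theorem \ref{main} to $\alpha=x+yi\in\Q(i)$. Condition (i) is the stated condition on denominators, and it is necessary for every $n$. The only ramified prime is $2$, and $\alpha\equiv x+y$ modulo $\fc_2=(1+i)$. So (ii) is the parity condition, and (iii) is the inequality $n^2\geq x^2+y^2$.
\end{proof}

\end{document}
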